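# Lifetimes of Topological Edge States in Periodically Driven Nonlinear Lattices: Thresholds, Growth Rates, and Exact Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anomalous Floquet insulator with a Kerr term, whose edge states were found numerically to pass from a long-lifetime region I to a short-lifetime region II. We prove that this transition exists and compute it in closed form when the hopping angle is $\pi/2+\delta$ with small $\delta$. On a straight edge, a state with bare quasienergy $p$ leaves region I when its nonlinear shift $\Gamma$ reaches $\delta^2/\sin p$. Fluctuations grow at the rate $\Gamma^2/(2|\delta|)$ in region I. In region II the rate rises as a square root and then equals $|\Gamma|$. Near the gap center, the transition instead occurs when the quasienergy crosses $\pi$. We also derive the threshold for a square sample. Finally, we construct exact edge states at any nonlinearity, show that a large family of them has no exponential instability at any system size, and solve a model in which random phases equalize their lifetimes exactly.

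## I. Introduction

Periodic driving can produce chiral edge states even when all Chern numbers vanish [1], and these states survive strong disorder [2]. Modulated waveguide arrays realize such phases at intensities where the Kerr effect matters [3–5]. The topological invariant belongs to the linear problem and does not determine how long an intense edge state lives.

Lumer *et al.* found extended nonlinear edge states of a photonic topological insulator to be unstable [6]. Mochizuki, Mizuta, and Kawakami [7] then studied the four-step model of Ref. [1] numerically. Every state they examined was unstable, but the growth rate increased sharply at a threshold separating regions I and II. They traced the threshold to a collision of edge-dominant fluctuation modes with opposite Krein signatures. They also observed that region I exists for only one sign of the nonlinearity, that it is widest near quasienergy $\pi$, and that randomness equalizes lifetimes. Later work applied a similar numerical analysis to another lattice [8] or studied solitons and wave-packet scattering [9–11]. To our knowledge, neither the threshold nor the growth rates have been derived.

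In this paper we derive both, with error estimates, near the resonant hopping strength. Results 1 and 2 give the growth rate on an infinite straight edge, with all bulk fluctuations included. They explain the sign asymmetry and the role of quasienergy $\pi$. Result 3 gives the collision threshold in the square geometry of Ref. [7]. Results 4 and 5 are nonperturbative. They give edge states with no exponential instability, and the exact distribution of lifetimes under random phase kicks.

We use standard Krein theory [12] and Fredholm determinants [13]. Our reduction of the linear problem is related to the CMV-matrix treatment of quantum walks with a boundary [14]. The exact states rest on the Kenkre–Campbell solution of the nonlinear dimer [15], which Parker *et al.* applied to step-modulated one-dimensional arrays [16].

Section II defines the model, Sec. III treats the transition, Sec. IV treats exact states and randomness, and Sec. V summarizes.

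## II. Model and formulation

### A. The driven lattice

We consider

$$i\partial_t\psi=H(t)\psi+g|\psi|^2\psi \tag{1}$$

on a square lattice. The period is $1$ and consists of four equal steps. In step $m$, each site $\mathbf r=(x,y)$ with even $x+y$ is coupled with amplitude $h$ to $\mathbf r+\mathbf d_m$, if that site exists. Here $\mathbf d_1=-\mathbf d_3=(1,0)$ and $\mathbf d_2=-\mathbf d_4=(0,1)$. We write

$$h/4=\pi/2+\delta .$$

Reference [7] uses $h=2.2\pi$, or $\delta\simeq0.157$.

At $\delta=g=0$, an amplitude on one site, which we call a packet, either hops with the factor $-i$ or stays idle. Its next attempted direction turns right after a hop and left after an idle step. Each packet therefore follows the boundary of one face of the lattice.

Every plaquette carries one packet, which returns unchanged after a period. In an $L\times L$ sample, the outer face has $4(L-1)$ hops and $4L$ idle steps, one at each side site and two at each corner. It thus carries $N=2L-1$ edge packets, with quasienergies $2\pi j/N$. An active boundary bond exchanges one edge packet with one plaquette packet.

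The map $\psi\to(-1)^{x+y}\psi^*$ reverses both $g$ and the quasienergy. It is therefore enough to treat one sign of the quasienergy.

### B. Stationary states and their growth rate

A stationary state satisfies $\psi(t+1)=e^{-i\varepsilon}\psi(t)$. Let $G$ be the linearized one-period map for $(\delta\psi,\delta\psi^*)$ in the frame rotating with $\varepsilon$. Its spectral values are called multipliers. The growth rate, or inverse lifetime, is

$$\sigma=\ln\operatorname{spr}G,$$

where spr denotes the spectral radius.

Linearized flows of Eq. (1) preserve the Krein form $\langle u,\sigma_3u\rangle$. Suppose that $M=(1+\mathcal E)(M_+\oplus M_-)$ preserves this form and that the particle and hole blocks $M_\pm$ are unitary. An eigenvector with eigenvalue $|z|\ne1$ has zero Krein form, so its two components have equal norms. The eigenvalue equation then gives

$$\operatorname{dist}(z,\operatorname{spec}M_+)^2+\operatorname{dist}(z,\operatorname{spec}M_-)^2\le2\|\mathcal E\|^2. \tag{2}$$

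## III. Nonlinear effects: thresholds and growth rates

### A. Stationary states on a straight edge

Take the half-plane $y\ge0$. Let $\Phi_m$ be the nonlinear flow of step $m$, and let $(\tau\psi)(x,y)=\psi(x+1,y)$. Since $\Phi_{m+2}=\tau^{-1}\Phi_m\tau$, the period map starting at step 2 is

$$\Phi_1\Phi_4\Phi_3\Phi_2=-\tau^{-2}\Psi^2,\qquad \Psi=i\Phi_1\tau\Phi_2 .$$

We use the Bloch ansatz

$$\psi(2j+1-y,y)=\sqrt n\,(-e^{ip})^j\phi_{2y},\qquad \psi(2j-y,y)=\sqrt n\,(-e^{ip})^j\phi_{2y+1},$$

with $\|\phi\|=1$. Thus $n$ is the intensity per two-site cell of the edge. We set

$$\gamma=gn,\qquad \Gamma=7\gamma/8 .$$

The period map becomes $e^{-ip}\Psi^2$. The map $\Psi$ acts on the chain $a=0,1,2,\dots$, with basis $e_a$, in three stages:

1. The dimers $(2y+1,2y+2)$ evolve while site $0$ is idle.
2. Each pair $(\phi_{2y},\phi_{2y+1})$ is replaced by $(-ie^{ip}\phi_{2y+1},\,i\phi_{2y})$.
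3. The dimers $(2y,2y+1)$ evolve.

**The linear problem.** Put $\eta=-\sin\delta$, $\kappa=\cos\delta$, and $\beta=(1-\eta)/(1+\eta)$. At $g=0$, $\Psi$ equals

$$W_p=(U'\oplus U'\oplus\cdots)(1\oplus U\oplus U\oplus\cdots),\quad
U=\begin{pmatrix}\eta&-i\kappa\\-i\kappa&\eta\end{pmatrix},\quad
U'=\begin{pmatrix}\kappa&-i\eta e^{ip}\\ i\eta&-\kappa e^{ip}\end{pmatrix}.$$

For $\tilde W=ie^{-ip/2}W_p$, direct multiplication gives

$$\tilde W+\tilde W^\dagger=\eta\kappa\,[\,2\sin(p/2)+Y\,]. \tag{3}$$

Up to Hermitian conjugation, the only nonzero entries of $Y$ are

$$Y_{00}=\ell\equiv\frac{2(1-\eta)\sin(p/2)}{\eta},\qquad Y_{01}=-\sqrt\beta\,e^{ip/2},\qquad Y_{a,a+2}=-ie^{ip/2}.$$

Thus $Y$ describes a uniform line $\dots,3,1,0,2,4,\dots$ with one defect. Gauge away the phases and label the line by $b\in\mathbb Z$. For $\zeta=\xi+\xi^{-1}$ with $|\xi|<1$,

$$(\zeta-Y)^{-1}_{bb'}=R^{D}_{bb'}+\frac{\varphi_b\varphi_{b'}}{\xi^{-1}-\beta\xi-\ell}. \tag{4}$$

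Here $\varphi_b=\xi^b$ for $b\ge0$ and $\varphi_b=\sqrt\beta\,\xi^{|b|}$ for $b<0$. The half-line term is $R^D_{bb'}=\xi^{|b-b'|+1}\sum_{l=0}^{\min(|b|,|b'|)-1}\xi^{2l}$ if $bb'>0$, and zero otherwise.

For small $\delta$ and $|\sin(p/2)|\ge|\delta|^{3/2}$, the denominator has exactly one root $\xi(p)$ in the unit disk, and this root is real. The corresponding simple bound state $f$ is an eigenvector of $W_p$, because $W_p$ commutes with $Y$. In the original basis,

$$f_0^2=\frac{1-\xi^2}{1+\beta\xi^2},\qquad f_1=-\sqrt\beta\,e^{-ip/2}\xi f_0,\qquad f_2=ie^{-ip/2}\xi f_0 . \tag{5}$$

The first row of $W_p$ gives its eigenvalue,

$$e^{-i\nu(p)/2}=\kappa-i\sqrt\beta\,\eta\,\xi\,e^{ip/2}.$$

The edge quasienergy is $p+\nu(p)$, where $\nu$ is odd and $2\pi$-periodic. From this formula and $\xi^{-1}-\beta\xi=\ell$ we obtain

$$\begin{aligned}
&\xi=O(\delta),\quad \nu=\delta^2\cot(p/2)+O(\delta^3) &&\text{for $p$ away from }2\pi\mathbb Z,\\
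&|\nu|\asymp\delta^2/(|\delta|+|p|) &&\text{for small }p,\\
&\nu'=-2\xi^2/(1+\xi^2)+O(\delta) &&\text{uniformly}.
\end{aligned}\tag{6}$$

Let $\Pi_p$ project onto $f$, and set $\Pi_p=0$ when $|\sin(p/2)|<|\delta|^{3/2}$. By Eq. (3), the remaining spectrum of $W_p$ lies within $O(\delta)$ of $\pm e^{ip/2}$. We call it the bulk spectrum.

We need one estimate on the bulk. Let $w=\operatorname{diag}(e^{-a/2})$. For each $c_0>0$,

$$\delta^2\,\|w(z-W_p)^{-1}(1-\Pi_p)w\|\to0\qquad(\delta\to0), \tag{7}$$

uniformly in $p$ and in $|z|\ge1+c_0\delta^2$.

To prove this, note that $w$ is compact and $\delta^2\|(z-W_p)^{-1}\|\le1/c_0$. It therefore suffices to treat single matrix elements along sequences on which $\ell$ converges in $[-\infty,\infty]$. By Eqs. (4) and (5), the $Y$-spectral measure of $(1-\Pi_p)e_a$ converges weakly to a measure without atoms. Its mass on any interval of length $o(1)$ thus tends to zero. By Eq. (3), the spectrum of $W_p$ within $|\delta|^{3/2}$ of $z$ maps into such an interval, so it contributes $o(\delta^{-2})$ to the resolvent. The rest contributes $O(|\delta|^{-3/2})$. This proves Eq. (7).

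**The nonlinear state.** The map $\Psi$ is real analytic on the space $\sum_ae^{2a}|\phi_a|^2<\infty$. At $\delta=0$ we have $W_pe_0=e_0$. On the complement of $e_0$, $W_p$ consists of $2\times2$ blocks with $W_p^2=e^{ip}$, so $W_p-1$ is invertible there for $p\notin2\pi\mathbb Z$.

The implicit function theorem now gives a locally unique analytic solution of $\Psi(\phi)=\mu\phi$ with $\|\phi\|=1$, $\phi_0>0$, and $\phi=e_0+O(|\delta|+|\gamma|)$. Norm conservation forces $|\mu|=1$. This is a stationary edge state, with $\mu=e^{-i(\varepsilon-p)/2}$.

**Fluctuations.** Replace $\phi$ by $\phi+u_+e^{iqj}+u_-^*e^{-iqj}$. The linearization $M(q)$ of $\mu^{-1}\Psi$ acts on $(u_+,u_-)$, and $G(q)=e^{-iq}M(q)^2$. Hence

$$\sigma=\sup_q\sigma(q),\qquad \sigma(q)=2\ln\operatorname{spr}M(q).$$

Only stage 2 depends on $q$. A similarity that preserves the Krein form collects the nonlinear corrections of stages 1 and 3 on the left:

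$$M(q)=(1+\mathcal E)M_0(q),\qquad M_0(q)=\mu^*W_{p+q}\oplus\mu W_{p-q}^* . \tag{8}$$

The star denotes complex conjugation. The operator $\mathcal E$ is banded, independent of $q$, and has entries $O(|\gamma|e^{-2a})$. So $\mathcal E=w\hat{\mathcal E}w$, where $\hat{\mathcal E}$ has trace norm $O(\gamma)$.

We compute $\mathcal E$ to first order at $\delta=0$. During the hop, the edge and plaquette packets have the profiles $(\cos\theta,i\sin\theta)$ and $(i\sin\theta,\cos\theta)$, with $\theta$ running from $\pi/2$ to $0$. The time integrals of $\cos^4\theta+\sin^4\theta$ and $2\sin^2\theta\cos^2\theta$ are $3/16$ and $1/16$. The terms mixing sites $0$ and $1$ contain $\sin2\theta\cos2\theta$ and integrate to zero. The idle step adds $1/4$ at site $0$. Therefore

$$\mathcal E=-\frac{i\gamma}{16}\left[7|0\rangle\langle0|\otimes\begin{pmatrix}2&1\\-1&-2\end{pmatrix}+|1\rangle\langle1|\otimes\begin{pmatrix}2&-1\\1&-2\end{pmatrix}\right],\qquad
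\varepsilon=p+\nu(p)+\Gamma . \tag{9}$$

Both formulas hold up to $O(|\gamma\delta|+\gamma^2)$, the first in the trace norm of $\hat{\mathcal E}$.

### B. The transition between regions I and II

**Result 1.** *Fix $0<p<\pi$ and $\Gamma/\delta^2\neq0$, and define*

$$\Gamma_c=\frac{\delta^2}{\sin p}.$$

*As $\delta\to0$, the growth rate on the half-plane is*

$$\sigma=\begin{cases}
|\Gamma|+o(\delta^2), & \Gamma<0,\\[2pt]
\dfrac{\Gamma^2}{2|\delta|}+O(\delta^4), & 0<\Gamma<\Gamma_c\quad(\text{region I}),\\[6pt]
2\sqrt{\Gamma_c(\Gamma-\Gamma_c)}+o(\delta^2), & \Gamma_c\le\Gamma\le2\Gamma_c,\\[2pt]
\Gamma+o(\delta^2), & \Gamma\ge2\Gamma_c .
\end{cases}\tag{10}$$

The lifetime thus drops from order $|\delta|^{-3}$ to order $\delta^{-2}$ at $\Gamma_c$. This threshold diverges as $p\to\pi$, where a different one takes over.

**Result 2.** *Fix $\Gamma/\delta^2$ and $(\pi-p)/\delta^2$. Put $\tilde\varepsilon=\Gamma-(\pi-p)$, so that $\varepsilon=\pi+\tilde\varepsilon+o(\delta^2)$. As $\delta\to0$,*

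$$\sigma=\max_{0\le X\le1}\frac{2\sqrt X}{1+X}\operatorname{Re}\sqrt{\Big[\tilde\varepsilon-\frac{(1-X)\Gamma}{14}\Big]\Big[\frac{(1-X)(14+3X)\Gamma}{14}-X\tilde\varepsilon\Big]}+o(\delta^2). \tag{11}$$

*The leading term is positive if and only if $\Gamma\tilde\varepsilon>0$. The transition therefore occurs when the quasienergy crosses $\pi$.*

We first prove both results to accuracy $o(\delta^2)$. The finer estimate for region I follows in Sec. III C.

**Reduction to two modes.** A point $|z|>1$ belongs to the spectrum of $M(q)$ exactly when

$$\det[1-\hat{\mathcal E}\,T(z)]=0,\qquad T(z)=wM_0(z-M_0)^{-1}w .$$

Let $\Pi=\Pi_{p+q}\oplus\Pi_{p-q}^*$, and let $M_2=\Pi M\Pi$ act on the range of $\Pi$. Fredholm determinants are Lipschitz on sets bounded in trace norm [13]. Equation (7) therefore gives

$$\det[1-\hat{\mathcal E}T(z)]=\frac{\det(z-M_2)}{\det(z-\Pi M_0\Pi)}+o(1),$$

uniformly in $q$ and in $|z|\ge1+c_0\delta^2$.

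The zeros and poles of this ratio are paired within $O(\delta^2)$. It is thus bounded away from zero outside disks of radius $c_0\delta^2$ around its zeros. Since $c_0$ is arbitrary, Rouché's theorem shows that $M$ and $M_2$ give the same growth rate up to $o(\delta^2)$.

If $\Pi$ has rank below two, this rate is $o(\delta^2)$, since the diagonal entries of $\Pi\mathcal E\Pi$ are imaginary to leading order. Otherwise, label quantities at $p\pm q$ by $\pm$. Diagonalizing $M_2$ with Eq. (9) gives

$$\sigma(q)=\operatorname{Re}\sqrt{|B|^2-A^2}+o(\delta^2), \tag{12}$$

where

$$A=\frac{\nu_++\nu_-}{2}-\nu(p)-\Gamma+\Gamma\sum_\pm\Big(|f_0^\pm|^2+\frac{|f_1^\pm|^2}{7}\Big),\qquad
B=\Gamma\Big(f_0^+f_0^--\frac{f_1^+f_1^-}{7}\Big).$$

The error is uniform in $q$. For bounded $A/\delta^2$, this follows by expanding $M_2$ to first order around a scalar phase. If $|A|/\delta^2\to\infty$, the diagonal entries of $M_2$ differ by much more than the off-diagonal ones, and both sides are $o(\delta^2)$.

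**Fixed $p$.** If $p+q$ or $p-q$ approaches $2\pi\mathbb Z$, then either $\Pi$ has rank one or $|A|/\delta^2\to\infty$ by Eq. (6). For all other $q$, we have $B=\Gamma$ and $A=\Gamma+D(q)$ to leading order, with

$$D(q)=\frac{\delta^2}{2}\Big[\cot\frac{p+q}2+\cot\frac{p-q}2-2\cot\frac p2\Big]
=\delta^2\cot\frac p2\;\frac{1-\cos q}{\cos q-\cos p}. \tag{13}$$

Thus $\sigma=\sup_q\operatorname{Re}\sqrt{-D(D+2\Gamma)}+o(\delta^2)$, which has the usual form of a modulational instability.

The function $D$ changes sign through a pole, which comes from the edge branch crossing the bulk band. It covers $[0,\infty)$ for $|q|<p$ and $(-\infty,-2\Gamma_c]$ for $p<|q|\le\pi$. The maximizing value $D=-\Gamma$ is available when $\Gamma<0$ or $\Gamma\ge2\Gamma_c$. For $\Gamma_c\le\Gamma\le2\Gamma_c$, the maximum lies at $q=\pi$, where $D=-2\Gamma_c$. This proves the first, third, and fourth lines of Eq. (10).

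Since $G(\pi)=-M(\pi)^2$, region II begins with multipliers near $-1$, that is, with period doubling.

**The gap center.** Let $X=\xi(p+q)^2$ and $Z=(1-X)/(1+X)$. As $q$ varies, $X$ fills $(0,1)$ in the limit. Modulo $2\pi$ we have $p-q=-[p+q+2(\pi-p)]$. Equations (5) and (6) then give

$$\frac{\nu_++\nu_-}{2}=\frac{2X(\pi-p)}{1+X}+o(\delta^2).$$

They also give $|f_0^\pm|^2=Z$, $|f_1^\pm|^2=XZ$, and $f_1^+f_1^-=-XZ$, all up to $o(1)$. Since $\nu(p)=o(\delta^2)$, to leading order

$$A=Z\Gamma\Big(1+\frac{2X}{7}\Big)-\frac{2X\tilde\varepsilon}{1+X},\qquad B=Z\Gamma\Big(1+\frac X7\Big).$$

Factoring $B^2-A^2$ yields Eq. (11). For $\Gamma\neq0$, its radicand is positive exactly when

$$\frac{1-X}{14}<\frac{\tilde\varepsilon}{\Gamma}<\frac{(1-X)(14+3X)}{14X}.$$

The union of these intervals is $(0,\infty)$. For $\Gamma=0$ the radicand is never positive. This proves Result 2.

### C. The growth rate in region I

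Let $0<\Gamma<\Gamma_c$. The particle and hole bulk spectra lie near $\pm e^{i(p+q)/2}$ and $\pm e^{-i(p-q)/2}$. They stay apart because $e^{ip}\ne\pm1$. Moreover, at least one of $p\pm q$ stays away from $2\pi\mathbb Z$. By the particle–hole symmetry $q\to-q$, we may take it to be $p-q$.

Equation (2) then places every eigenvalue off the unit circle within $O(\delta^2)$ of the hole edge eigenvalue $z_-$. In particular,

$$|z-1|\le C\delta^2, \tag{14}$$

with $C$ independent of $q$. Let $s\in(-\pi,\pi]$ equal $p+q$ modulo $2\pi$. We choose a small constant $s_0$ and a large constant $C_1$, and treat three ranges.

**(a) $|s|\ge s_0$.** The spectrum near $1$ consists of two eigenvalues $e^{-i\Omega_{1,2}/2}$, separated from the rest by a gap of order one. The discriminant

$$\Delta=\tfrac14(\Omega_1-\Omega_2)^2=D(D+2\Gamma)+O(\delta^5)$$

is analytic in $(\delta,q)$. Conservation of the Krein form makes $\Omega_{1,2}$ either real or complex conjugate. Particle–hole symmetry maps $(q,\Omega)$ to $(-q,-\Omega)$, so $\Delta$ is even in $q$. At $q=0$, the phase mode forces $\Omega_1=\Omega_2=0$.

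It follows that $\Delta/[\delta^4(1-\cos q)]$ is continuous in $(\delta,q)$. By Eq. (13), it is strictly positive at $\delta=0$. Hence both eigenvalues lie exactly on the unit circle for small $\delta$.

**(b) $C_1|\delta|\le|s|\le s_0$.** The particle bulk spectrum is at a distance at least of order $|\delta|$ from $1$. By Eq. (6), the particle edge eigenvalue is at a distance at least of order $\delta^2/s_0$. For small $s_0$, Eqs. (2) and (14) exclude any instability.

**(c) $|s|\le C_1|\delta|$.** Let $|z|>1$ and $z=1+O(\delta^2)$, and put $\tilde z=ie^{-is/2}\mu z$. Equation (3) gives

$$\tilde z(\tilde z-\tilde W)^{-1}=\frac{\tilde z-\tilde W^\dagger}{\eta\kappa}(\zeta-Y)^{-1},\qquad
\zeta=\frac{\tilde z+\tilde z^{-1}}{\eta\kappa}-2\sin\frac s2 .$$

Both $\zeta$ and $\ell$ equal $s/\eta+O(\delta)$. In Eq. (4), $\xi$ is therefore bounded away from zero, and the denominator is $-2\xi+O(\delta)$. Also, the first row of $\tilde z-\tilde W^\dagger$ is $2i\langle0|+O(\delta)$.

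Let $T^{\rm r}$ be $T$ with the pole at $z_-$ removed. These estimates give $\|T^{\rm r}\|=O(|\delta|^{-1})$, uniformly as $|z|\downarrow1$. The particle element at site $0$ is

$$T_{00}=-\frac{i}{\eta\xi}+O(1).$$

We have $\eta\operatorname{Im}\zeta>0$ and $2\xi^{-1}=\zeta+\sqrt{\zeta^2-4}$. Therefore

$$\operatorname{Re}T_{00}=\frac{|\operatorname{Im}\xi^{-1}|}{|\eta|}+O(1)\le\frac1{|\delta|}+O(1), \tag{15}$$

with equality up to $O(1)$ at $s=0$.

Let $\hat f$ be the hole edge vector. Because the removed pole has rank one, the determinant condition is equivalent to

$$\frac z{z_-}=1+\langle\hat f,w(1-\hat{\mathcal E}T^{\rm r})^{-1}\hat{\mathcal E}w\hat f\rangle
=1+\langle\hat f,\mathcal E\hat f\rangle+\frac{\Gamma^2}{4}T_{00}+O(\delta^4). \tag{16}$$

Here we used $\hat{\mathcal E}T^{\rm r}=O(\delta)$ and the particle–hole entries $\mp i\Gamma/2$ of Eq. (9). Conservation of the Krein form reads $\sigma_3\mathcal E+\mathcal E^\dagger\sigma_3=-\mathcal E^\dagger\sigma_3\mathcal E$, so $\operatorname{Re}\langle\hat f,\mathcal E\hat f\rangle=O(\delta^4)$. Equations (15) and (16) now give

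$$2\ln|z|\le\frac{\Gamma^2}{2|\delta|}+O(\delta^4).$$

At $s=0$, regard Eq. (16) as a fixed-point equation for $\ln(z/z_-)$. For large $C'$, it maps the compact convex set

$$|\ln(z/z_-)|\le C'\delta^2,\qquad \ln|z|\ge\Gamma^2/(8|\delta|)$$

continuously into itself. Brouwer's theorem gives a solution, and this solution attains the bound. The proof of Result 1 is complete.

The weak instability of region I thus comes from a window of width $O(\delta)$ in $q$. There, two quanta of the edge state convert into one edge quantum and one quantum radiated into the bulk.

### D. The threshold in a square sample

**Result 3.** *Fix $L\ge4$, total intensity $1$, and $p=2\pi j/N$ with $1\le j\le L-1$. Let $\delta\to0$ with $g/\delta^2$ fixed, and put*

$$\Gamma_L=\frac{(7L-3)g}{4N^2},\qquad D_L(q)=\frac{2(L-3)}{N}D(q).$$

*For $q\in2\pi\mathbb Z/N$ with $q\not\equiv0,\pm p$, the two edge-dominant multipliers near $e^{-iq}$ lie on the unit circle if $D_L(D_L+2\Gamma_L)>0$. If this product is negative, they leave the circle with growth rate $\sqrt{-D_L(D_L+2\Gamma_L)}+O(\delta^3)$. For $g>0$ and $j\le L-2$, the first such collision occurs, to leading order, at*

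$$g_c=\frac{4N(L-3)}{7L-3}\,\delta^2\cot\frac p2\;\frac{1+\cos(\pi/N)}{\cos p+\cos(\pi/N)} . \tag{17}$$

*Proof.* The eigenvalue $e^{-ip}$ is simple at $\delta=g=0$, so the nonlinear state exists by the implicit function theorem.

In the frame moving with the packets, the linear period map is $Pe^{-i\delta Y_4}\cdots e^{-i\delta Y_1}$. Here $P$ is its value at $\delta=0$, and $Y_m$ exchanges the packets that meet in step $m$. For the normalized edge eigenvector $f$ of $P$, the vectors $v_m=Y_mf$ live on plaquettes, where $P=1$. Second-order perturbation theory gives the quasienergy shift

$$\nu_L=\delta^2\Big[\frac12\cot\frac p2\,\Big\|\sum_mv_m\Big\|^2+\operatorname{Im}\sum_{m>m'}\langle v_m,v_{m'}\rangle\Big]+O(\delta^3).$$

Each of the $4(L-3)$ side plaquettes contributes $\cot(p/2)/(2N)$ to the bracket.

A corner plaquette meets the same edge packet twice. Between the meetings, the edge packet idles twice while the plaquette packet hops twice, which gives a relative sign $-1$. If both meetings fall in the same period, then $v_4=-v_1$ on that plaquette and its contribution vanishes. Otherwise $v_{m-1}=-e^{ip}v_m$, and the two terms in the bracket are $\sin p/N$ and $-\sin p/N$. Corners therefore contribute nothing, and

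$$\nu_L=\frac{2(L-3)}{N}\,\delta^2\cot\frac p2+O(\delta^3).$$

For $q\not\equiv\pm p$, the unperturbed multiplier $e^{-iq}$ is twofold degenerate, with a particle at $p+q$ and a hole at $p-q$. Their nonlinear coupling is the average over the $N$ edge packets,

$$\frac gN\cdot\frac1N\Big[\frac3{16}\,4(L-1)+\frac14\,4L\Big]=\Gamma_L .$$

Degenerate perturbation theory gives the discriminant $D_L(D_L+2\Gamma_L)+O(\delta^5)$, as in Sec. III C. The negative value of $D_L$ closest to zero occurs at $q=\pm(\pi-\pi/N)$, which gives Eq. (17). ∎

Result 3 concerns the edge-dominant collisions by which Ref. [7] characterizes the transition. It does not describe the two clusters $q\equiv\pm p$, which contain the bulk modes.

We can compare these formulas with the data of Ref. [7] without fitting. For $L=24$, Eq. (17) gives $g_c\simeq1.2$ at $\varepsilon\simeq0.43\pi$ and $g_c\simeq2.7$ at $\varepsilon\simeq0.85\pi$. Both states are reported in region II at $g=4$. For $L=12$ and $g=-3$, Result 3 places eight of the nine reported states in region II and finds no collision for the state at $-0.96\pi$. This matches the reported classification.

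For the state nearest $\pi$, we may insert $n=1/N$ and $\pi-p=\pi/N$ into Result 2 as an estimate. The onset is then at $g=8\pi/7\simeq3.6$. The most localized pairs, with small $X$, have a splitting proportional to $\sqrt{\Gamma(\pi-p-13\Gamma/14)}$. They separate until $g\simeq1.9$ and collide at $g=16\pi/13\simeq3.9$. Reference [7] finds the reversal near $g=2$ and the collision between $g=4$ and $5$. The estimate for the collision is thus somewhat low. It omits corners and higher orders in $\delta$.

## IV. Nonlinearity and randomness: exact solutions

We now allow any strength of nonlinearity. We also add a kick $\psi(\mathbf r)\to e^{-i\Theta_{\mathbf r}}\psi(\mathbf r)$ after each period. The phases are independent, constant in time, and uniform on $[-v/2,v/2]$. This is the separate disorder step of Ref. [2]. It differs from the potential of Ref. [7], which acts during the hopping. At $v=0$ the two models coincide.

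### A. Exact edge states and their stability

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k\in(-1,1)$. Define

$$h=4\mathsf K,\qquad \gamma=16k\mathsf K,\qquad c=\frac{2k\mathsf E}{1-k^2}. \tag{18}$$

This curve passes through the linear resonant point at $k=0$, and $\gamma$ takes every real value on it.

**Result 4.** *On the curve (18), the $L\times L$ sample with $g=N\gamma$ has $N$ exact stationary states of unit intensity supported on its boundary. Their quasienergies are*

$$\varepsilon_j=\frac1N\Big[2\pi j+\frac{(7L-3)\gamma}{4}+\sum\nolimits'\Theta_{\mathbf r}\Big],\qquad j=0,\dots,N-1, \tag{19}$$

*where the sum runs over the sites occupied at the time of the kick. For every $L$ and every realization of the kicks, all multipliers lie on the unit circle if*

$$|\sin\varepsilon_j|>R\equiv(1+R_1)^4-1+\frac v2,\qquad R_1=\max\Big\{\mathsf K-\frac\pi2,\ \frac{3|\gamma|}{16}+|c|\Big\}. \tag{20}$$

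For $v=0$ and small $\gamma$, we have $R\simeq5|\gamma|/4$. At fixed $g$ and large $L$, all but $O(1+|g|)$ of the $N$ states therefore have $\sigma=0$. The instability found for every state in Ref. [7] is thus not inevitable in that model. There is no conflict with Result 1, because here $\delta=O(\gamma^2)$.

*Proof.* Consider one dimer with intensity $n=\gamma/g$. Put $S_z=(|\psi_1|^2-|\psi_2|^2)/n$ and $S_x+iS_y=2\psi_1^*\psi_2/n$. Equation (1) gives $\dot S_z=2hS_y$ and conserves $I=S_x-k(1-S_z^2)$, where $k=\gamma/(4h)$. Hence

$$\dot S_z^2=4h^2\big[(1-2kI)(1-S_z^2)-k^2(1-S_z^2)^2-I^2\big]. \tag{21}$$

If site 2 starts empty, then $I=0$ and $S_z=\operatorname{cn}(2ht,k)$ [15]. The transfer is complete at $t=\mathsf K/h=1/4$. Along this orbit, $\partial_t\arg\psi_2=-\gamma(3-S_z)/4$, and $S_z$ averages to zero.

A hop therefore multiplies the packet by exactly $-ie^{-3i\gamma/16}$, while an idle step multiplies it by $e^{-i\gamma/4}$. Give every edge packet the intensity $n=1/N$ and leave all plaquettes empty. Matching the phases around the boundary gives Eq. (19).

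Next we linearize one hop at fixed intensity. Let $\rho=\psi_2/\psi_1$ before the hop and $\rho'=\psi_1/\psi_2$ after it. To first order, $I=2\operatorname{Re}\rho=2\operatorname{Re}\rho'$. Near either end of the orbit, the imaginary part of the corresponding ratio decreases at the rate $h$. By Eq. (21), the time between the two turning points is

$$\frac{\mathsf K\big(k/\sqrt{1-2kI}\big)}{h\sqrt{1-2kI}}+O(I^2)=\frac14+\frac{k\mathsf E}{h(1-k^2)}\,I+O(I^2).$$

The delay shifts the imaginary part, so the hop acts on the plaquette packet as the shear

$$\rho'=\rho+ic\operatorname{Re}\rho . \tag{22}$$

Now order the fluctuation variables as edge intensities, plaquette amplitudes, and edge phases. The edge intensities are only permuted, because each dimer conserves its intensity. The edge phases do not drive the plaquettes, because the transfer is complete for every phase. Thus $G$ is block triangular, and its first and last diagonal blocks are cyclic permutations.

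In the moving frame, each step acts on the plaquette block in two ways. On interior bonds it is a rotation by $\delta=\mathsf K-\pi/2$. On boundary bonds it is the shear (22) times $e^{-3i\gamma/16}$. Each step preserves the Krein form and differs from the identity by at most $R_1$. The kick is unitary and differs from the identity by at most $v/2$.

The plaquette block therefore has the form used in Eq. (2), with $M_\pm=e^{\pm i\varepsilon_j}$ and $\|\mathcal E\|\le R$. The left side of Eq. (2) is at least $2\sin^2\varepsilon_j$, so condition (20) excludes multipliers off the unit circle. ∎

Result 4 rules out exponential growth in the linearized dynamics. Polynomial growth, such as a drift of the edge phases, remains possible.

### B. Exact equalization of lifetimes

Consider a semi-infinite cylinder with $N\ge2$ edge cells. Give the bonds along the edge the hopping in Eq. (18), with $k\ne0$, and give all other bonds the hopping $2\pi$. The construction above uses only the edge bonds, so it again gives $N$ exact states. Define $\alpha=\arctan(c/2)$ and

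$$\sigma_*=\operatorname{arsinh}\frac{|c|}{2}=\operatorname{arsinh}\frac{|k|\mathsf E}{1-k^2}.$$

**Result 5.** *For every realization of the kicks,*

$$\cosh\sigma=\max\Big\{1,\ \max_{\mathbf r}\frac{|\cos(\varepsilon-3\gamma/16+\alpha-\Theta_{\mathbf r})|}{\cos\alpha}\Big\}, \tag{23}$$

*where $\mathbf r$ runs over the sites at which the $2N$ boundary plaquette packets are kicked. If $v$ is a positive multiple of $\pi$, all $N$ states have the same distribution of growth rates:*

$$\operatorname{Prob}(\sigma\le u)=\Big[1-\frac2\pi\arccos(\cos\alpha\cosh u)\Big]^{2N},\qquad0\le u\le\sigma_* . \tag{24}$$

*Let $N\to\infty$, with the distance from $\varepsilon-3\gamma/16+\alpha$ to $\pi\mathbb Z$ tending to $d$. Then, in probability,*

$$\cosh\sigma\to\max\Big\{1,\ \frac{\cos[\max(d-v/2,\,0)]}{\cos\alpha}\Big\}. \tag{25}$$

*In particular, the rate of every edge state tends to $\sigma_*$ when $v\ge\pi$.*

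*Proof.* The triangular form of $G$ is unchanged. The interior hops are now perfect, so the plaquettes decouple from one another. An interior plaquette packet acquires only a phase.

Measure a boundary plaquette packet relative to the arriving edge packet. Over one period, Eq. (22) gives

$$\rho\to e^{i\chi}(\rho+ic\operatorname{Re}\rho),\qquad \chi=\varepsilon-3\gamma/16-\Theta_{\mathbf r}.$$

This real $2\times2$ map has determinant $1$ and trace

$$2\cos\chi-c\sin\chi=\frac{2\cos(\chi+\alpha)}{\cos\alpha},$$

which proves Eq. (23).

The quasienergy depends only on the kicks of the edge packets, so it is independent of the $2N$ phases in Eq. (23). If $v$ is a multiple of $\pi$, the angles $\chi+\alpha$ are independent and uniform modulo $\pi$. This gives Eq. (24). As $N\to\infty$, the phases become dense in $[-v/2,v/2]$ with probability tending to one, which gives Eq. (25). Finally, $d\le\pi/2$ and $1/\cos\alpha=\cosh\sigma_*$. ∎

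On a long edge, a state with $d>|\alpha|$ keeps $\sigma=0$ up to $v=2(d-|\alpha|)$ and reaches the common rate at $v=2d$. The mechanism is a parametric resonance of individual boundary plaquettes. We do not claim that it also explains the equalization observed for a static potential in Ref. [7].

## V. Summary

We have proved that nonlinear edge states of the anomalous Floquet insulator undergo a transition in lifetime near resonant driving. On a straight edge, region I is the range $0<\Gamma\sin p<\delta^2$. Its growth rate, $\Gamma^2/(2|\delta|)$, comes from radiation into the bulk. Outside this range, pairs of edge modes collide and the rate becomes of order $\delta^2$. Near the gap center, the transition occurs when the quasienergy passes through $\pi$. For a square sample, the collision threshold is given by Eq. (17).

We have also constructed exact edge states at arbitrary nonlinearity and given a size-independent condition under which they have no exponential instability. With tuned edge bonds and random phase kicks, the full distribution of their lifetimes is explicit, and strong disorder makes it independent of the state.

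The formulas of Sec. III are asymptotic in $\delta$, and all stability statements concern the linearized dynamics. Strong static random potentials and the nonlinear stability of the exact states remain open.
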